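# Seiberg–Witten equations on Poincaré cusps via a fixed Coulomb gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Cerbo constructed irreducible solutions of the Seiberg–Witten equations on surfaces of logarithmic general type with asymptotically Poincaré metrics. He deduced a scalar curvature bound and an obstruction to Einstein metrics. We give a short proof of these results under a weaker hypothesis on the metric. The gauge is fixed using one smooth metric on the compactification, and Hardy's inequality and Cartan's formula replace the Hodge theory of the degenerating metrics.

## 1. Setting and results

We write $x\lesssim y$ if $x$ is at most a constant times $y$, with the constant independent of the index $j$ and of the forms being estimated.

### Cusp metrics

Let $X$ be a closed connected oriented 4-manifold and $\Sigma\subset X$ a closed oriented surface, possibly disconnected. Put $M=X\setminus\Sigma$. Identify a tubular neighbourhood $U$ of $\Sigma$ with the disc bundle $\{r\le e^{-1}\}$ in the normal bundle. Let $\eta$ be the angular form of a unitary connection on that bundle, so that $d\eta$ is pulled back from $\Sigma$. Let $h$ be the pull-back of a metric on $\Sigma$. Put
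$$t=\log|\log r|,\qquad \lambda=\frac1{r|\log r|},$$
$$\bar g=dr^2+r^2\eta^2+h,\qquad \hat g=\lambda^2(dr^2+r^2\eta^2)+h=dt^2+e^{-2t}\eta^2+h.$$
Extend $\bar g$ to a smooth metric on $X$, and extend $\lambda$ by the constant $e$ outside $U$.

A **cusp metric** is a smooth metric $g$ on $M$ which, on $U\setminus\Sigma$, is uniformly equivalent to $\hat g$ and has bounded first and second $\hat g$-covariant derivatives. The Poincaré metrics of [DC] have the form $\hat g+O(e^{-t})$ with all derivatives. So every metric $C^2$-asymptotic to one of them is a cusp metric.

A local oriented orthonormal coframe $\xi^2,\xi^3$ on $\Sigma$ gives a $\hat g$-orthonormal coframe
$$\xi^0=-dt,\quad \xi^1=e^{-t}\eta,\quad \xi^2,\quad \xi^3. \tag{1}$$
Since $d\xi^1=\xi^0\wedge\xi^1+e^{-t}d\eta$, its structure functions and their derivatives are bounded. Hence so are the connection matrix and curvature of $\hat g$. Every cusp metric is therefore complete, with finite volume and bounded curvature.

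### The approximating equations

For $j\ge1$ let $\varphi_j:[0,T_j]\to[0,1]$ be smooth, equal to $e^{-\tau}$ for $\tau\le j+1$ and to $T_j-\tau$ near $T_j$. Assume
$$-1\le\varphi_j'\le-\varphi_j,\qquad \varphi_j''/\varphi_j\ \text{ is bounded above uniformly in } j. \tag{2}$$
The profiles used in [DC, §5] have these properties. For an explicit choice, take a nonincreasing cutoff $\beta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and solve
$$\varphi'=-\big(\varphi^2+(1-\varphi^2)\beta(e^{j+1}\varphi)\big)^{1/2},\qquad\varphi(0)=1.$$
Differentiating gives $\varphi''\le\varphi$.

Regard $\tau$ as a function on $U$ through $|\log r|=1+\int_0^\tau\varphi_j^{-1}$. Then $\tau=t$ where $t\le j+1$. Set
$$\hat g_j=d\tau^2+\varphi_j^2\eta^2+h=\lambda_j^2(dr^2+r^2\eta^2)+h,\qquad\lambda_j=\varphi_j/r.$$
We have $(\log\lambda_j)'=(1+\varphi_j')/\varphi_j\ge0$. This vanishes near $\Sigma$, so $\hat g_j$ is smooth on $U$. Also $(1/\varphi_j)'\ge1/\varphi_j$, so $1/\varphi_j\ge|\log r|$. Thus $e\le\lambda_j\le\lambda$.

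Let $\chi_j(t)$ be cutoffs equal to $0$ for $t\le j$ and outside $U$, and to $1$ for $t\ge j+1$, with two derivatives bounded uniformly in $j$. The smooth metrics
$$g_j=(1-\chi_j)g+\chi_j\hat g_j$$
on $X$ satisfy
$$\bar g\lesssim g_j\lesssim g. \tag{3}$$
In particular their volumes are uniformly bounded, as are the pointwise $g_j$-norms of any fixed smooth form on $X$.

Let $\mathcal O(\Sigma)$ be the Hermitian line bundle dual to $\Sigma$. On $U$ it is the pull-back of the normal bundle. On $M$ we trivialize it by a unit section $\sigma$ extending the tautological one. The pulled-back connection is then $d+i\eta$, so
$$B_j=d-i\chi_j\varphi_j'\,\eta$$
is a smooth connection on $\mathcal O(\Sigma)$ over $X$.

Fix a spin$^c$ structure on $X$ with determinant $L$, identifying spinor bundles for different metrics pointwise as usual. On $(X,g_j)$ consider
$$D_A\psi=0,\qquad F_A^+-F_{B_j}^+=q(\psi). \tag{SW$_j$}$$
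Here $q(\psi)\cdot\psi=\frac12|\psi|^2\psi$ and $|q(\psi)|^2=\frac18|\psi|^4$. Fix any smooth unitary connection $C$ on $L\otimes\mathcal O(-\Sigma)$. Through $\sigma$ it is also a connection on $L|_M$.

### Results

**Theorem 1.** *Let $g$ be a cusp metric and let $(A_j,\psi_j)$ solve* (SW$_j$). *After gauge transformations on $X$, a subsequence converges in $C^\infty_{\rm loc}(M)$ to a solution of*
$$D_A\psi=0,\qquad F_A^+=q(\psi)$$
*on $(M,g)$ with the following properties:*

- *$A=C+ia$, with $d^*a=0$ and $a\in L^2_1(M,g)$;*
- *$\psi\in L^2_1(M,g)\cap L^\infty$.*

*Moreover $\int_X|\psi_j|^4d\mu_{g_j}\to\int_M|\psi|^4d\mu_g$, and the scalar curvature $s$ of $g$ satisfies*
$$\int_M s^2\,d\mu_g=\int_M\Big(|\psi|^4+8|\nabla_A\psi|^2+(s+|\psi|^2)^2\Big)d\mu_g. \tag{4}$$

Now let $X$ be a smooth projective surface and $\Sigma$ a smooth reduced divisor without rational components. Suppose $(X,\Sigma)$ is a *minimal pair of logarithmic general type*: $\mathcal L=K_X+\Sigma$ is big, and no $(-1)$-curve $E$ has $E\cdot\Sigma\le1$.

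For the canonical spin$^c$ structure, $C$ is a connection on $\mathcal L^{-1}$. Let $c$ be the $L^2$-harmonic part of $\frac i{2\pi}F_C$ on $(M,g)$, and put $(c_1^+(\mathcal L))^2=\int_M|c^+|^2d\mu_g$. As in [DC, §4], Chern classes on $M$ are $L^2$ classes. Accordingly, we call a complex structure for which $g$ is Kähler *compatible* if it induces this spin$^c$ structure together with its $L^2$ Chern class. The latter means that the Ricci form has harmonic part $2\pi c$.

**Theorem 2.** *Let $(X,\Sigma)$ be such a pair, and let $M'$ be the blow-up of $M$ at $k\ge0$ points.*

*(a) Every cusp metric on $M'$ admits an irreducible solution with the properties in Theorem 1. For $k=0$ the spin$^c$ structure is the canonical one.*

*(b) Every cusp metric on $M$ satisfies*
$$\frac1{32\pi^2}\int_Ms^2\,d\mu_g\ \ge\ (c_1^+(\mathcal L))^2\ \ge\ \mathcal L^2>0.$$
*The first inequality is an equality exactly when $g$ has constant negative scalar curvature and is Kähler for a compatible complex structure. Both are equalities exactly when $g$ is Kähler–Einstein for such a structure.*

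*(c) If $k\ge\frac23\mathcal L^2$, no cusp metric on $M'$ is Einstein.*

### Previous work and what is new

For metrics $C^2$-asymptotic to a Poincaré metric, these theorems are due to Di Cerbo [DC, §§8–9]. The approximation scheme, the perturbation $B_j$ and the resulting bound on the spinor come from Biquard [B] and Rollin [R]. The passage from solutions to curvature inequalities and Einstein obstructions is LeBrun's [L2, L3]. We use these ideas and include the arguments.

The main difficulty is to control the connections. The proof in [DC] uses the Coulomb gauge of the varying metric $g_j$, and requires:

- a uniform Poincaré inequality for functions;
- a Bochner estimate for 1-forms on the caps;
- convergence and tail estimates for harmonic 1-forms;
- Zucker's computation of $L^2$ cohomology [Z];
- a uniform Poincaré inequality for 1-forms, deduced from the above by contradiction;
- convergence of harmonic 2-forms, for irreducibility.

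The other treatments of cusps that I know, [B], [R] and the more recent [Xu], follow the same plan.

**The new ingredient is Proposition 3, which makes all six steps unnecessary.** It shows that the Coulomb gauge of the fixed metric $\bar g$ already controls the cusp norm. It depends only on the uniform equivalence class of $g$, which is why $g-\hat g$ need not tend to zero.

## 2. The linear estimate

Unmarked norms and inner products are those of $L^2(X,\bar g)$. The Sobolev space $H^1$ and the codifferential $\delta$ also refer to $\bar g$. We write $\|\cdot\|_g$ and $\|\cdot\|_{g_j}$ for the other $L^2$ norms.

We use the classical logarithmic Hardy inequality, which goes back to Leray. For smooth functions or forms $u$ on $X$,
$$\|\lambda u\|\lesssim\|u\|_{H^1}. \tag{5}$$
By a partition of unity it suffices to prove this for real functions supported in the interior of $U$. On each radius, integration by parts gives
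$$\int_0^{1/e}\frac{u^2\,dr}{r\log^2r}=-2\int_0^{1/e}\frac{u\,\partial_ru}{|\log r|}\,dr\le2\Big(\int_0^{1/e}\frac{u^2\,dr}{r\log^2r}\Big)^{1/2}\Big(\int_0^{1/e}(\partial_ru)^2\,r\,dr\Big)^{1/2}.$$
Divide, square, and integrate over the unit normal bundle to obtain (5).

**Proposition 3.** *Every smooth $\bar g$-coexact 1-form $a$ on $X$ satisfies $\|a\|_g\lesssim\|da\|_{g_j}$.*

*Proof.* The normal connection splits $TU$ smoothly into vertical and horizontal planes. Forms decompose accordingly, and the decomposition is orthogonal for $\bar g$, $\hat g_j$ and $\hat g$. A component $\alpha$ with $v\in\{0,1,2\}$ vertical factors satisfies
$$|\alpha|^2_{\hat g_j}\,d\mu_{\hat g_j}=\lambda_j^{2-2v}\,|\alpha|^2_{\bar g}\,d\mu_{\bar g}.$$
The same holds for $\hat g$, with $\lambda$ in place of $\lambda_j$.

Choose finitely many smooth vector fields $Y_m$ on $X$ which, on $U$, are horizontal and span the horizontal planes. Put $F=da$. Contraction with $Y_m$ kills the $v=2$ component of $F$, and $1\le\lambda_j\le\lambda$. Therefore
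$$\|F/\lambda\|\lesssim\|F\|_{g_j},\qquad\|\iota_{Y_m}F\|\lesssim\|F\|_{g_j},\qquad\|a\|_g\lesssim\|a\|+\sum_m\|\lambda\,a(Y_m)\|. \tag{6}$$
We bound the terms on the right of the last inequality.

By Hodge theory on $(X,\bar g)$, we have $a=\delta b$ with $\|b\|_{H^1}\lesssim\|a\|$. By (5) and (6),
$$\|a\|^2=\langle F,b\rangle\le\|F/\lambda\|\,\|\lambda b\|\lesssim\|F\|_{g_j}\|a\|.$$
So $\|a\|\lesssim\|F\|_{g_j}$.

Now let $Y=Y_m$ and $u=a(Y)$. Cartan's formula reads $du=\operatorname{Lie}_Ya-\iota_YF$. The commutator $Q=\delta\operatorname{Lie}_Y-\operatorname{Lie}_Y\delta$ has order at most one, because $\operatorname{Lie}_Y$ has scalar principal symbol. Since $\delta a=0$, we have $\delta\operatorname{Lie}_Ya=Qa$. Hence
$$\|du\|^2=\langle a,Q^*u\rangle-\langle\iota_YF,du\rangle\lesssim\big(\|a\|+\|\iota_YF\|\big)\|u\|_{H^1}.$$
Together with $\|u\|\lesssim\|a\|$, this gives $\|u\|_{H^1}\lesssim\|F\|_{g_j}$. By (5) again, $\|\lambda u\|\lesssim\|F\|_{g_j}$. ∎

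## 3. Proof of Theorem 1

**Step 1: the spinors are bounded.** The Weitzenböck formula and (SW$_j$) give
$$0=\nabla_{A_j}^*\nabla_{A_j}\psi_j+V_j\psi_j+\tfrac14|\psi_j|^2\psi_j,\qquad V_j=\tfrac14s_{g_j}+\tfrac12F_{B_j}\cdot{}$$
Outside $\{t\ge j+1\}$, the operator $V_j$ is uniformly bounded. Indeed, on the part of $U$ where $t\le j+1$, the metric $g_j=(1-\chi_j)g+\chi_j\hat g$ is uniformly equivalent to $\hat g$ and bounded in $C^2$, and $F_{B_j}=i\,d(\chi_j\xi^1)$.

On $\{t\ge j+1\}$ put $\kappa=-\varphi_j''/\varphi_j$. The usual scalar curvature formula for a circle bundle, and the definition of $B_j$, give
$$s_{g_j}=2\kappa+s_h-\tfrac12\varphi_j^2|d\eta|_h^2,\qquad F_{B_j}=i\kappa\,d\tau\wedge\varphi_j\eta-i\varphi_j'\,d\eta.$$
Clifford multiplication by $d\tau\wedge\varphi_j\eta$ is an isometry, so $V_j\ge\frac12(\kappa-|\kappa|)-O(1)$. By (2), $V_j$ is uniformly bounded below. Pairing the Weitzenböck formula with $\psi_j$ at a maximum of $|\psi_j|$ gives $\sup|\psi_j|\lesssim1$.

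**Step 2: the connections are bounded.** Write $A_j\otimes B_j^{-1}=C+ia_j$. Then
$$i\,d^+a_j=q(\psi_j)-F_C^+,$$
and the right side is uniformly bounded in the $g_j$-norm by Step 1 and (3). Since $\int_Xda_j\wedge da_j=0$,
$$\|da_j\|_{g_j}^2=2\|d^+a_j\|_{g_j}^2\lesssim1.$$
A gauge transformation can change $a_j$ by any closed form with periods in $4\pi\mathbb Z$. We may therefore assume that $a_j$ is the sum of a $\bar g$-coexact form and a $\bar g$-harmonic form lying in a fixed bounded set. Proposition 3 and (3) now give $\|a_j\|_g\lesssim1$.

**Step 3: convergence.** On any relatively compact open subset of $M$, for large $j$ we have $g_j=g$ and $B_j=d$. There
$$i\,d^+a_j=q(\psi_j)-F_C^+,\qquad\delta a_j=0,\qquad D_C\psi_j=-\tfrac i2a_j\cdot\psi_j.$$
The operator $d^+\oplus\delta$ is elliptic, although its two parts use different metrics. To see this, let $\xi\ne0$ be a covector. If $(\xi\wedge\alpha)^+=0$, then $\xi\wedge\alpha=0$, since the two halves of a decomposable 2-form have equal length. If also $\bar g(\xi,\alpha)=0$, then $\alpha=0$.

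By Steps 1 and 2, interior estimates bound $a_j$, and then $\psi_j$, in $W^{1,8}_{\rm loc}$. The spaces $W^{m,8}_{\rm loc}$ are algebras for $m\ge1$, so induction gives bounds for every $m$. A subsequence thus converges in $C^\infty_{\rm loc}$ to a solution $(C+ia,\psi)$ of the unperturbed equations, with $\psi$ bounded.

Fatou's lemma gives $a,da\in L^2(g)$. By (3), dominated convergence gives $\int|\psi_j|^4d\mu_{g_j}\to\int|\psi|^4d\mu_g$.

**Step 4: the Coulomb gauge for $g$.** Let $z$ be the orthogonal projection of $a$ onto the closure of $dC_c^\infty(M)$ in $L^2(g)$. Then $dz=0$ and $d^*z=d^*a$, so $z$ is smooth. It pairs to zero with every closed compactly supported 3-form, so $z=df$ by Poincaré duality.

Put $\zeta_j=1-\chi_j$. Apply to $(A_j,\psi_j)$ the gauge transformation $\exp(i\zeta_jf/2)$, which is smooth on $X$. This replaces the limit $a$ by $a-df$. It preserves the conclusions of Step 3 and achieves $d^*a=0$.

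**Step 5: first derivatives.** The functions $\zeta_n$ have compact support in $M$ and tend to $1$. Their differentials are uniformly bounded and supported in $\{n\le t\le n+1\}$. Bochner's formula gives
$$\|\nabla(\zeta_na)\|_g^2=\|d(\zeta_na)\|_g^2+\|d^*(\zeta_na)\|_g^2-\int_M\zeta_n^2\operatorname{Ric}(a,a)\,d\mu_g.$$
The right side is bounded in $n$, so $a\in L^2_1$.

Next, pair $\nabla_A^*\nabla_A\psi+\frac14(s+|\psi|^2)\psi=0$ with $\zeta_n^2\psi$ and integrate:
$$\int_M\Big(|\nabla_A(\zeta_n\psi)|^2+\tfrac14\zeta_n^2(s+|\psi|^2)|\psi|^2\Big)d\mu_g=\int_M|d\zeta_n|^2|\psi|^2d\mu_g\longrightarrow0.$$
Hence $\nabla_A\psi\in L^2$ and
$$\int_M\big(4|\nabla_A\psi|^2+s|\psi|^2+|\psi|^4\big)d\mu_g=0,$$
which rearranges to (4). Finally, $\nabla_C\psi=\nabla_A\psi-\frac i2a\otimes\psi$ also lies in $L^2$. ∎

## 4. Proof of Theorem 2

### Positivity

The divisor $\mathcal L$ is nef, by the following standard argument. By adjunction it has nonnegative degree on each component of $\Sigma$. Suppose another irreducible curve $E$ had $\mathcal L\cdot E<0$. A multiple of $\mathcal L$ is effective, so $E^2<0$. Also $K_X\cdot E<-\Sigma\cdot E\le0$. Thus $E$ would be a $(-1)$-curve disjoint from $\Sigma$, contrary to minimality.

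A nef and big divisor has positive square [La, Theorem 2.2.16], so $\mathcal L^2>0$.

### Part (a)

We use the standard nonvanishing of the Seiberg–Witten invariant of a *closed* Kähler surface [W]. The following form, including the chamber, is proved in [L1, §1].

> Let $(Z,\omega)$ be a closed Kähler surface with its canonical spin$^c$ structure. Let $\gamma$ be any metric and $B$ a unitary connection on a smooth line bundle $N$. If $b^+(Z)=1$, assume $(K_Z+N)\cdot[\omega_\gamma]>0$, where $\omega_\gamma$ is a $\gamma$-self-dual harmonic form with $[\omega_\gamma]\cdot[\omega]>0$. Then the equations $D_A\psi=0$, $F_A^+-F_B^+=q(\psi)$ have a solution on $(Z,\gamma)$.

Let $X'=M'\cup\Sigma$, and let $E$ be the sum of the exceptional classes. We also write $K_X$ and $\mathcal L$ for their pull-backs to $X'$. Complex conjugation on the $\overline{\mathbb{CP}}{}^2$ summands gives an orientation-preserving diffeomorphism of $X'$ which fixes $H^2(X)$ and sends $E$ to $-E$. So $X'$ has Kähler structures with canonical classes $K_X+E$ and $K_X-E$. Both Kähler classes pair positively with $\mathcal L$, since $\mathcal L$ has a nonzero effective multiple and is fixed by the diffeomorphism. For $k=0$ we use only the given structure.

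Take self-dual harmonic parts with respect to $g_j$. Choose the sign in $P=\mathcal L\pm E$ so that $\pm E^+\cdot\mathcal L^+\ge0$, and pass to a subsequence on which the sign is constant. Then
$$P^+\cdot\mathcal L^+\ge(\mathcal L^+)^2\ge\mathcal L^2>0. \tag{7}$$
If $b^+=1$, then $\mathcal L$ lies in the same component of the positive cone as the Kähler class. So $\mathcal L^+$ is a positive multiple of $[\omega_{g_j}]$, and (7) gives the chamber condition for $N=\mathcal O(\Sigma)$.

Thus (SW$_j$) has a solution for the spin$^c$ structure with $c_1(L)=-(K_X\pm E)$. The form $\frac i{2\pi}(F_{A_j}-F_{B_j})$ represents $-P$. By (7) and Cauchy–Schwarz,
$$\int_{X'}|\psi_j|^4d\mu_{g_j}=8\|F_{A_j}^+-F_{B_j}^+\|_{g_j}^2\ge32\pi^2(P^+)^2\ge32\pi^2\mathcal L^2.$$
Theorem 1 now gives a limit satisfying
$$\int_{M'}s^2d\mu_g\ge\int_{M'}|\psi|^4d\mu_g\ge32\pi^2\mathcal L^2>0. \tag{8}$$
In particular $\psi\not\equiv0$, which proves (a).

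We record the equality case. If the first inequality in (8) is an equality, then (4) shows that $\psi$ is parallel and $s=-|\psi|^2$ is a negative constant. A nonzero parallel positive spinor makes $g$ Kähler for a complex structure $J$. It identifies the spin$^c$ structure with that of $J$, and $A$ with the Chern connection on $K_J^{-1}$.

### Part (b)

On any Riemannian manifold there is an orthogonal decomposition
$$L^2\Omega^2=\mathcal H\oplus\overline{d\Omega^1_c}\oplus\overline{d^*\Omega^3_c},$$
where $\mathcal H$ consists of the closed and coclosed $L^2$ forms. Projection to $\mathcal H$ commutes with the Hodge star.

Since $da=\lim d(\zeta_na)$ in $L^2$, the form $\frac i{2\pi}F_A$ has harmonic part $c$. Therefore
$$\int_Ms^2d\mu_g\ge\int_M|\psi|^4d\mu_g=8\|F_A^+\|_g^2\ge32\pi^2\|c^+\|_g^2.$$
The form $\frac i{2\pi}F_C$ is closed, so $c$ is an $L^2$ limit of forms $\frac i{2\pi}F_C+d\beta_n$ with $\beta_n\in\Omega_c^1(M)$. Stokes' theorem gives
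$$\|c^+\|_g^2-\|c^-\|_g^2=\int_Mc\wedge c=\mathcal L^2.$$
This proves both inequalities.

If the first is an equality, the equality case recorded above shows that $g$ is Kähler with constant $s<0$. Its Ricci form is $iF_A$, so the complex structure is compatible.

Conversely, let $g$ be Kähler for a compatible complex structure, with constant scalar curvature. Its Ricci form $\rho$ is harmonic and in $L^2$, so $\rho=2\pi c$. The identity $|\rho^+|^2=s^2/8$ gives equality in the first inequality. The second is then an equality exactly when $\rho^-=0$, that is, when $g$ is Einstein.

### Part (c)

We first show that every cusp metric on $M'$ satisfies
$$\frac1{4\pi^2}\int_{M'}\Big(2|W_+|^2+\frac{s^2}{24}-\frac{|\operatorname{Ric}_0|^2}2\Big)d\mu_g=(K_{X'}+\Sigma)^2=\mathcal L^2-k. \tag{9}$$
The left side is the Chern–Weil integral of $p_1$ for the Levi-Civita connection on $\Lambda^+$. We compare this connection with one that comes from $X'$.

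Deform the complex structure of $X'$ to an almost complex structure which on $U$ rotates the vertical and horizontal planes by $\pi/2$. This is possible because $U$ retracts to $\Sigma$, where both structures preserve $T\Sigma$ and induce the same orientations. Extend $\hat g$ to a Hermitian metric on $M'$, so that $\Lambda^+_{\hat g}=\mathbb R\oplus\Lambda^{2,0}$.

Give $\Lambda^{2,0}\otimes\mathcal O(\Sigma)$ a smooth Hermitian metric and unitary connection over $X'$. Over $M'$, multiplication by a positive function times $\sigma$ identifies $(\Lambda^{2,0},\hat g)$ isometrically with this bundle. We obtain a connection $\nabla^0$ on $\Lambda^+_{\hat g}$ with bounded curvature and
$$\int_{M'}p_1(\nabla^0)=(K_{X'}+\Sigma)^2.$$

Let $w=re^{i\theta}$ be a local unitary fibre coordinate, with $\eta=d\theta+\alpha$. Then $\sigma=e^{i\theta}$ and
$$e^{i\theta}(\xi^0+i\xi^1)=\lambda\,(dw+iw\alpha).$$
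So the constant-length frame $(\xi^0+i\xi^1)\wedge(\xi^2+i\xi^3)$ corresponds to a frame that extends smoothly across $\Sigma$. Hence $\nabla^0$ has bounded connection matrix in the coframe (1).

Transport the Levi-Civita connection of $g$ to a connection $\nabla^1$ on $\Lambda^+_{\hat g}$, using the $C^1$-bounded isometry $(\hat g^{-1}g)^{1/2}$. It too has bounded connection matrix and curvature. With $b=\nabla^1-\nabla^0$, the difference of the two Pontryagin forms is a constant times
$$d\operatorname{tr}\big(b\wedge(F_{\nabla^0}+F_{\nabla^1})-\tfrac13b\wedge b\wedge b\big).$$
The 3-form here is bounded, and $\{t=T\}$ has volume $O(e^{-T})$. Stokes' theorem proves (9).

If $g$ is Einstein, (8) and (9) give
$$\mathcal L^2-k\ \ge\ \frac1{96\pi^2}\int_{M'}s^2d\mu_g\ \ge\ \frac13\mathcal L^2.$$
If $k\ge\frac23\mathcal L^2$, both inequalities must be equalities. The first forces $W_+=0$. The second forces $g$ to be Kähler with $s<0$, so that $|W_+|^2=s^2/24>0$. This contradiction proves (c). ∎
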